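\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\widehat{\alpha}}
\newcommand{\be}{\widehat{\beta}}
\newcommand{\als}{\overline{\alpha}}
\newcommand{\bls}{\overline{\beta}}
\newcommand{\gv}{\overline{gv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Signed flips and the dilogarithmic extension\\ of the Ptolemy-Thompson group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funar and Sergiescu proved that the dilogarithmic central extension of the Thompson group $T$ has class 12 times the Euler class. We give a short proof by counting flips with signs. It needs no braided Thompson group, no presentation of $T$ and no knowledge of the cohomology of $T$. We then obtain their classification of the central extensions of $T$ by a direct computation, and correct one point in its statement.
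\end{abstract}

\section{Introduction and statements}

The quantization of Teichm\"uller space by Kashaev \cite{Ka} and by Chekhov and Fock \cite{CF}, later extended by Fock and Goncharov \cite{FG}, attaches a unitary operator to each flip of an ideal triangulation. For the Farey triangulation the flips form Penner's Ptolemy group \cite{Pe}, which is the Thompson group $T$. The operators respect the relations among flips up to scalars. They therefore represent a central extension $\widehat{T}$ of $T$, called the dilogarithmic extension.

Funar and Sergiescu \cite{FS} determine $\widehat{T}$ from three relations, which they take from \cite{FG}. A flip followed by its reverse gives the identity, disjoint flips commute, and the five flips around a pentagon give a scalar $\lambda$. These relations are our hypothesis as well (Definition \ref{system}). In \cite{FS} one has $\lambda=\exp(2\pi i h)$ with $h$ irrational or formal. The value of $\lambda$ depends on the model (see section \ref{constant}), so we allow it to be arbitrary. As in \cite{FS}, we denote by $z\in\widehat{T}$ the lift of the pentagon relation.

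Let $\widetilde{T}$ be the group of lifts to $\R$ of the elements of $T\subset{\rm Homeo}^+(\R/\Z)$, and let $t\in\widetilde{T}$ be the unit translation. The Euler class $\chi\in H^2(T;\Z)$ is the class of the central extension
\[ 1\to\langle t\rangle\to\widetilde{T}\to T\to 1. \]
Our first purpose is a simple proof of the main result of \cite{FS}, in the following form.

\begin{theorem}\label{main}
The group $\widehat{T}$ is a central extension of $T$ by $\langle z\rangle\cong\langle\lambda\rangle$, and there is a homomorphism $\widetilde{T}\to\widehat{T}$ over $T$ sending $t$ to $z^{12}$. Hence
\[ c_{\widehat{T}}=12\chi\in H^2(T;\Z) \]
when $\lambda$ has infinite order. When $\lambda$ has order $N$, the class is $12\chi$ reduced modulo $N$.
\end{theorem}

The proof in \cite{FS}, also surveyed in \cite{FKS}, identifies $\widehat{T}$ with a quotient of the braided Ptolemy-Thompson group of \cite{FK}. Even with the braids left aside, it requires a finite presentation of $T$, the computation of $H^2(T)$ by Ghys and Sergiescu \cite{GS}, and a linearity argument using all finite cyclic subgroups. Kim's computation for the Kashaev quantization \cite{Ki1} relies on the results of \cite{FS}.

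Our approach is to compare two step functions on the circle. A flip defines a function with values $\pm1$, and the sum of these functions along a closed path of flips is the exponent of $\lambda$. An element of $\widetilde{T}$ defines a function because it lies piecewise in the lifted modular group, which has a homomorphism to $\Z$ sending $t$ to $12$. On the two generators of $T$ these functions differ by constants, and the theorem follows.

The second result of \cite{FS} describes all central extensions of $T$ by $\Z$. It involves the discrete Godbillon-Vey class of \cite{GS}, which we denote by $\gamma$.

\begin{theorem}\label{classif}
Let $T_{n,p,q,r}$ be the group with generators $\als,\bls,z$ and relations
\[ (\bls\als)^5=z^n,\qquad \als^4=z^p,\qquad \bls^3=z^q,\qquad [\als,z]=[\bls,z]=1, \]
\[ [\bls\als\bls,\,\als^2\bls\als\bls\als^2]=1,\qquad
[\bls\als\bls,\,\als^2\bls\als^2\bls\als\bls\als^2\bls^2\als^2]=z^r. \]
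These groups are central extensions of $T$ by $\Z=\langle z\rangle$, and every such extension is one of them. The classes $\chi,\gamma$ form a basis of $H^2(T;\Z)$, and
\[ c_{T_{n,p,q,r}}=(12n-15p-20q-60r)\chi+r\gamma. \]
\end{theorem}

In \cite[Theorem 1.2]{FS}, and in its restatement in \cite{Ki1}, the factor $z^r$ is attached to the first of the two long commutators. This forces $z^{2r}=1$ (Lemma \ref{swap}), so that statement fails for $r\neq0$. Once the factor is moved, their formula holds with the same coefficients. The case $r=0$ is unaffected. We replace their computation with braids in the Greenberg-Sergiescu extension \cite{GrS} by a few evaluations of a bilinear form.

Several ingredients come from earlier work. Comparing $\widehat{T}$ with $\widetilde{T}$ and changing lifts by central elements are both ideas of \cite{FS}. A presentation of $\widetilde{T}$ on the generators used below appears in \cite{BHM}. At a fixed point of the circle, our sign of a flip is the familiar Tamari distinction between left and right rotations of a binary tree. Cochains on flips that are tested on squares and pentagons occur in \cite{MP}. The abelianization of the lifted modular group also explains the number 12 in the theorem on lattice polygons of \cite{PR}.

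The paper is organized as follows. Section 2 constructs the step function of an element of $\widetilde{T}$. Section 3 constructs the step function of a flip and proves Theorem \ref{main}. Section 4 proves Theorem \ref{classif}; it is not needed for Theorem \ref{main}. The last section contains remarks on $\lambda$ and on the presentation of $\widehat{T}$.

\tableofcontents

\section{The central extension induced from the action on the circle}

\subsection{The Thompson group $T$ and the Farey triangulation}\label{thompson}

The group $T$ consists of the orientation-preserving piecewise affine homeomorphisms of $S^1=\R/\Z$ that preserve the dyadic numbers, have dyadic breakpoints, and have powers of 2 as slopes. Maps are composed from right to left.

A finite subset of $S^1$ cuts it into positively oriented intervals, which we call its \emph{arcs}. Define $\alpha,\beta\in T$ as follows.
\begin{itemize}
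\item $\beta$ maps each arc of $\{0,\frac12,\frac34\}$ affinely onto the next one.
\item $\alpha$ maps each arc of $\{0,\frac12,\frac34,\frac78\}$ affinely onto the next one. We call these arcs $I_1,I_2,I_3,I_4$, starting with $I_1=[0,\frac12]$.
\end{itemize}
Composing, we see that $\beta\alpha$ maps each arc of $\{0,\frac14,\frac12,\frac34,\frac78\}$ affinely onto the third arc after it.

View $S^1$ as the boundary of a disk. The chords joining $j/2^i$ to $(j+1)/2^i$, for $i\geq1$, form a triangulation $\tau_0$. The maps $\beta$ and $\alpha$ rotate a triangle and a quadrilateral of $\tau_0$ respectively, and preserve the part of $\tau_0$ outside that polygon. Thus $\beta$ and $\alpha^2$ preserve $\tau_0$. The map $\alpha$ exchanges $\tau_0$ with the triangulation $\tau_1$ obtained by flipping the diagonal $\{0,\frac34\}$ of the quadrilateral.

We use the following standard facts (see \cite{CFP,Pe,LS}). The elements $\alpha,\beta$ generate $T$. Minkowski's homeomorphism identifies $\tau_0$ with the Farey triangulation, the subgroup $\Gamma=\langle\alpha^2,\beta\rangle$ with ${\rm PSL}(2,\Z)=\Z/2*\Z/3$, and $T$ with the group of piecewise-${\rm PSL}(2,\Z)$ homeomorphisms with rational breakpoints. In particular, two elements of $\Gamma$ that agree on an interval are equal.

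\subsection{The local degree on $\widetilde{T}$}

Let $a,b\in\widetilde{T}$ be the lifts of $\alpha,\beta$ sending $0$ to $\frac12$. The maps $a$, $b$ and $ba$ advance the lifts of their respective arcs by one, one and three steps. Therefore
\begin{equation}\label{lifts}
a^4=b^3=t,\qquad (ba)^5=t^3,
\end{equation}
and $a,b$ generate $\widetilde{T}$.

The preimage $\widetilde{\Gamma}\subset\widetilde{T}$ of $\Gamma$ is a central extension of $\Z/2*\Z/3$ by $\langle t\rangle$. It is thus presented by the generators $a^2,b$ and the single relation $(a^2)^2=b^3$. So there is a homomorphism $\deg:\widetilde{\Gamma}\to\Z$ with
\[ \deg(a^2)=6,\qquad \deg(b)=4,\qquad \deg(t)=12. \]

By a \emph{step function} we mean an integer-valued function on $S^1$ that is locally constant off a finite set. We ignore its values on finite sets.

Let $\tilde g\in\widetilde{T}$. Near any point $\xi\in\R$, with finitely many exceptions modulo $\Z$, the map $\tilde g$ agrees with a unique element of $\widetilde{\Gamma}$. Let $D\tilde g(\xi)$ be the degree of that element. Since $t$ is central, $D\tilde g$ is a step function on $S^1$. Since $\deg$ is a homomorphism, we have the chain rule
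\begin{equation}\label{chain}
D(\tilde g\tilde h)=(D\tilde g)\circ h+D\tilde h,
\end{equation}
where $h\in T$ is the image of $\tilde h$.

\begin{lemma}\label{degree}
Let $\eps_0$ be the step function with values $1,-1,1,-1$ on $I_1,I_2,I_3,I_4$. Then
\[ D(t^m)=12m,\qquad D(b^{\pm1})=\pm4,\qquad D(a^{\pm1})=\pm3+\eps_0. \]
\end{lemma}
\begin{proof}
The first two formulas hold because $t,b\in\widetilde{\Gamma}$. On $I_1$ we have $a=b$, so $Da=4$ there. It follows that on $I_2=a(I_1)$ we have $a=a^2a^{-1}=a^2b^{-1}$, so $Da=2$ there. Applying \eqref{chain} to $a\cdot a^2=a^2\cdot a$ gives $(Da)\circ\alpha^2=Da$. Hence $Da=3+\eps_0$. Finally $D(a^{-1})=D(a^{-2}\cdot a)=-6+Da$.
\end{proof}

\section{Flips and dilogarithmic representations}

\subsection{The dilogarithmic extension of $T$}

From now on a \emph{triangulation} is one obtained from $\tau_0$ by finitely many flips, and a \emph{path} is a finite sequence of consecutive flips. The group $T$ acts on triangulations and on paths. There are three kinds of \emph{elementary loops}.
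\begin{enumerate}
\item A \emph{backtrack} is a flip followed by its reverse.
\item A \emph{square} performs two flips in quadrilaterals with disjoint interiors, and then undoes them in the same order.
\item A \emph{pentagon} runs through the five triangulations of a pentagon with vertices $v_0,\dots,v_4$, in positive cyclic order. Each of these is the fan of diagonals at some $v_i$. The loop is \emph{positive} if each flip goes from the fan at $v_i$ to the fan at $v_{i+2}$. Otherwise it is the reverse of a positive one.
\end{enumerate}
Every closed path can be reduced to the empty path by inserting and deleting elementary loops. Indeed, its flips all take place in one finite polygon. The triangulations and flips of that polygon are the vertices and edges of a convex polytope, the associahedron, whose 2-faces are the squares and pentagons \cite{St,Le}.

\begin{definition}\label{system}
A \emph{system of flip operators} with constant $\lambda$ consists of Hilbert spaces ${\mathcal L}_\tau$, unitary operators $K_f:{\mathcal L}_\tau\to{\mathcal L}_{\tau'}$ for the flips $f:\tau\to\tau'$, and unitary operators $P_g:{\mathcal L}_\tau\to{\mathcal L}_{g\tau}$ for $g\in T$. Writing $K_\pi$ for the composite of the $K_f$ along a path $\pi$, we require:
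\begin{enumerate}
\item $P_gP_h=P_{gh}$ and $P_gK_f=K_{gf}P_g$;
\item $K_\pi=1$ if $\pi$ is a backtrack or a square;
\item $K_\pi=\lambda$ if $\pi$ is a positive pentagon.
\end{enumerate}
\end{definition}

This is the setting of \cite[section 3.3]{FS}. There the coordinates are indexed by edges, $P_g$ renames them, and $K_f$ is the quantum dilogarithm intertwiner. The first condition says that $K_f$ depends only on the combinatorics of the flip. The other two are the three relations recalled in the introduction. The transposition in the usual pentagon relation appears only if labels are carried along with the flipped edges.

Let $f_0:\tau_0\to\tau_1$ be the flip of section \ref{thompson}. Let $\mathbb{F}$ be the free group on the letters $\alpha,\beta$, and let $R$ be the kernel of $\mathbb{F}\to T$. Define a representation $U$ of $\mathbb{F}$ on ${\mathcal L}_{\tau_0}$ by
\[ U(\alpha)=P_\alpha K_{f_0},\qquad U(\beta)=P_\beta. \]

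\begin{definition}
The \emph{dilogarithmic extension} is $\widehat{T}=\mathbb{F}/(R\cap\ker U)$. We write $\al,\be$ for the images of the two letters and set $z=(\be\al)^5$.
\end{definition}

Equivalently, $\widehat{T}$ is the group of pairs formed by the image in $T$ of a word $w$ and the operator $U(w)$. The kernel of $\widehat{T}\to T$ is thus $U(R)$.

\subsection{The sign of a flip}

The quadrilateral of a flip $f$ cuts the circle into four arcs. Let $\eps_f$ be $+1$ on the two arcs that begin at an endpoint of the removed diagonal, and $-1$ on the other two. For a path $\pi$, let $\eps_\pi$ be the sum of the $\eps_f$ over its flips. By construction,
\[ \eps_{f_0}=\eps_0,\qquad \eps_{g^{-1}\pi}=\eps_\pi\circ g\quad(g\in T). \]

\begin{lemma}\label{holonomy}
If $\pi$ is closed, then $\eps_\pi$ is constant and $K_\pi=\lambda^{\eps_\pi}$.
\end{lemma}
\begin{proof}
Undoing a flip changes the sign of its function. So $\eps_\pi=0$ for backtracks and squares.

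In a positive pentagon, the flip from the fan at $v_0$ to the fan at $v_2$ removes $v_0v_3$ from the quadrilateral $v_0v_2v_3v_4$. Its values on the five arcs, starting from $v_0$, are $(1,1,-1,1,-1)$. The five flips give the five cyclic shifts of this list, so $\eps_\pi=1$. For the reverse loop, $\eps_\pi=-1$ and $K_\pi=\lambda^{-1}$.

Hence inserting an elementary loop into a path adds a constant $j$ to $\eps_\pi$ and multiplies $K_\pi$ by $\lambda^j$. The lemma holds for the empty path, so it holds for every closed path.
\end{proof}

\subsection{Computing the class of $\widehat{T}$}

\begin{proposition}\label{phase}
Let $w\in R$ have exponent sums $k$ in $\alpha$ and $l$ in $\beta$, and write $w(a,b)=t^m$. Then
\[ U(w)=\lambda^{12m-3k-4l}. \]
\end{proposition}
\begin{proof}
We claim that for any word $w$, with image $g\in T$ and exponent sums $k,l$, there is a path $\pi$ from $\tau_0$ to $g^{-1}\tau_0$ such that
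\begin{equation}\label{claim}
U(w)=P_gK_\pi,\qquad D\bigl(w(a,b)\bigr)=3k+4l+\eps_\pi.
\end{equation}
For $\beta^{\pm1}$ take the empty path, and for $\alpha^{\pm1}$ take $f_0$. The second equality is then Lemma \ref{degree}. The first needs checking only for $\alpha^{-1}$. As $\alpha$ carries the reverse of $f_0$ to $f_0$, we have $U(\alpha^{-1})=K_{f_0}^{-1}P_{\alpha^{-1}}=P_{\alpha^{-1}}K_{f_0}$.

Suppose that \eqref{claim} holds for $(w,g,\pi)$ and $(w',h,\pi')$. For $ww'$ take $\pi'$ followed by $h^{-1}\pi$. The first equality holds because
\[ P_gK_\pi P_hK_{\pi'}=P_{gh}K_{h^{-1}\pi}K_{\pi'}. \]
The second follows from \eqref{chain} and $\eps_{h^{-1}\pi}=\eps_\pi\circ h$. This proves the claim.

If $w\in R$, then $g=1$ and $\pi$ is closed. Now \eqref{claim} reads $U(w)=K_\pi$ and $12m=3k+4l+\eps_\pi$, and Lemma \ref{holonomy} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
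By \eqref{lifts} and Proposition \ref{phase},
\[ U\bigl((\beta\alpha)^5\bigr)=\lambda^{36-15-20}=\lambda, \]
and $U(R)=\langle\lambda\rangle$. So $\widehat{T}$ is a central extension of $T$ by $\langle z\rangle\cong\langle\lambda\rangle$. The proposition now says that
\[ w(a,b)=t^m\quad\Longrightarrow\quad w(\al z^3,\be z^4)=z^{12m}. \]
The case $m=0$ shows that $a\mapsto\al z^3$, $b\mapsto\be z^4$ defines a homomorphism $\widetilde{T}\to\widehat{T}$ over $T$. The word $\beta^3$ shows that it sends $t$ to $z^{12}$.

A section of $\widetilde{T}\to T$ with cocycle $t^{c(g,h)}$ is therefore carried to a section of $\widehat{T}\to T$ with cocycle $z^{12c(g,h)}$. Since $c$ represents $\chi$, the theorem follows.
\end{proof}

The argument is purely algebraic, so it applies equally when $\lambda$ is a formal parameter.

\section{Classification of central extensions of the group $T$}

\subsection{The type of an extension}

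Consider the words
\[ x=\beta\alpha\beta,\qquad y_1=\alpha^2x\alpha^2,\qquad y_2=\alpha^2\beta\alpha^2\,x\,\alpha^2\beta^2\alpha^2. \]
The statement of Theorem \ref{classif} is modelled on the presentation of Lochak and Schneps \cite{LS,FK}:
\begin{equation}\label{pres}
T=\langle\alpha,\beta\mid(\beta\alpha)^5,\ \alpha^4,\ \beta^3,\ [x,y_1],\ [x,y_2]\rangle.
\end{equation}
Put $\rho=\alpha^2\beta\alpha^2$. Modulo $\alpha^4=\beta^3=1$ we have $y_2=\rho x\rho^{-1}$. In \cite{FK} the last relator is written $[x,\rho^{-1}x\rho]$, which is conjugate to $[x,y_2]^{-1}$.

As a homeomorphism, $x$ is the identity on $[\frac34,1]$. It has slope $\frac12$ on $[0,\frac12]$ and slope $2$ on $[\frac12,\frac34]$. Since $\rho$ maps $[0,\frac34]$ onto $[\frac34,\frac78]$, the element $y_2$ is supported in $[\frac34,\frac78]$ and has slope $\frac12$ just to the right of $\frac34$.

Given elements $\als,\bls$ of a group, write $\overline{x},\overline{y}_1,\overline{y}_2$ for the values of the three words on them.

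\begin{lemma}\label{swap}
If $\als^4$ and $[\overline{x},\overline{y}_1]$ are central, then $[\overline{x},\overline{y}_1]^2=1$.
\end{lemma}
\begin{proof}
Conjugation by $\als^2$ exchanges $\overline{x}$ and $\overline{y}_1$ up to central factors. It therefore inverts their commutator. It also fixes that commutator, which is central.
\end{proof}

Let $E$ be a central extension of $T$ by $\Z=\langle z\rangle$, with chosen lifts $\als,\bls$ of $\alpha,\beta$. By Lemma \ref{swap} we have $[\overline{x},\overline{y}_1]=1$. The other four relators take values
\[ (\bls\als)^5=z^n,\qquad \als^4=z^p,\qquad \bls^3=z^q,\qquad [\overline{x},\overline{y}_2]=z^r. \]
We call $v=(n,p,q,r)$ the \emph{type} of $(E,\als,\bls)$.

\begin{lemma}\label{type}
An extension of type $v$ is isomorphic, as an extension, to $T_v$. The types that occur form a subgroup of $\Z^4$, on which $v\mapsto c_{T_v}$ is a homomorphism onto $H^2(T;\Z)$. Its kernel is generated by
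\[ u_1=(5,4,0,0),\qquad u_2=(5,0,3,0). \]
\end{lemma}
\begin{proof}
The natural map $T_v\to E$ is bijective on $\langle z\rangle$. By \eqref{pres} it is also bijective on the quotients by $\langle z\rangle$. So it is an isomorphism, and the type determines the class.

Every extension is of the form $E_c=T\times\Z$, with product
\[ (g,i)(h,j)=(gh,\,i+j+c(g,h)), \]
for a normalized 2-cocycle $c$. The type of the lifts $(\alpha,i),(\beta,j)$ depends additively on $(c,i,j)$, and so does the class $[c]$. This gives the second assertion. For the trivial extension $c=0$ the type is $iu_1+ju_2$, which gives the third.
\end{proof}

\begin{lemma}\label{euler}
The extension $\widetilde{T}$, with lifts $a,b$, has type $u_3=(3,1,1,0)$.
\end{lemma}
\begin{proof}
The first three entries are given by \eqref{lifts}. The elements $x,y_2$ commute and fix $0$, so their lifts fixing $0\in\R$ commute. The commutator does not depend on the lifts, so $r=0$.
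\end{proof}

\subsection{Computing the type of the Godbillon-Vey cocycle}

For step functions $\phi,\psi$ with consecutive values $\phi_i,\psi_i$ on the arcs of a common partition, set
\[ \omega(\phi,\psi)=\sum_{\xi\in S^1}\bigl(\phi(\xi^-)\psi(\xi^+)-\phi(\xi^+)\psi(\xi^-)\bigr)=\sum_i\phi_i(\psi_{i+1}-\psi_{i-1}). \]
This form is bilinear, alternating and $T$-invariant, and it vanishes when one argument is constant. Put $Lg=\log_2g'$. The discrete Godbillon-Vey cocycle of \cite{GS} is
\[ \gv(g,h)=\omega\bigl(Lh,L(gh)\bigr). \]
This is the determinant formula of \cite[section 4.2]{FS} written out. The class $\gamma$ is characterized by $2\gamma=[\gv]$. The existence and uniqueness of such a class will also follow from the argument below.

\begin{lemma}\label{gvtype}
The extension $E_{\gv}$, with lifts $\als=(\alpha,0)$ and $\bls=(\beta,0)$, has type $(-20,-20,-3,2)$.
\end{lemma}
\begin{proof}
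Suppose that $g$ permutes the $k$ arcs of a partition cyclically and affinely. Let $d$ be the step function whose value on each arc is $\log_2$ of its length, and put $d_j=d\circ g^j$. Then $L(g^j)=d_j-d_0$, and the exponent of $z$ in $(g,0)^k$ is
\[ \sum_{j\bmod k}\omega(d_j-d_0,\,d_{j+1}-d_0)=\sum_{j\bmod k}\omega(d_j,d_{j+1})=k\,\omega(d,d\circ g). \]
We may add a constant to $d$. The partitions of section \ref{thompson} then give:
\[
\begin{array}{c|c|c|r|r}
g & d & d\circ g & \omega(d,d\circ g) & \text{exponent}\\ \hline
\beta & (1,0,0) & (0,0,1) & -1 & -3\\
\alpha & (2,1,0,0) & (1,0,0,2) & -5 & -20\\
\beta\alpha & (1,1,1,0,0) & (0,0,1,1,1) & 1 & 5
\end{array}
\]
Thus $q=-3$ and $p=-20$. On $I_1,\dots,I_4$ we have $L\alpha=(-1,-1,0,2)$ and $L(\beta\alpha)=(-1,0,1,1)$. Hence $\gv(\beta,\alpha)=1-2+0-4=-5$, that is, $\bls\als=(\beta\alpha,-5)$. So $n=5-25=-20$.

The supports of $x$ and $y_2$ have disjoint interiors, so $L(xy_2)=Lx+Ly_2$. Therefore
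\[ r=\gv(x,y_2)-\gv(y_2,x)=2\,\omega(Ly_2,Lx). \]
Only the common endpoint $\frac34$ of the two supports contributes. There $Ly_2$ jumps from $0$ to $-1$ and $Lx$ jumps from $1$ to $0$. So $\omega(Ly_2,Lx)=1$ and $r=2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{classif}}

In $E_{\gv}$ take the lifts $(\alpha,1),(\beta,1)$ instead. The type becomes
\[ (-20,-20,-3,2)+u_1+u_2=2u_4,\qquad\text{where } u_4=(-5,-8,0,1). \]
All five relators of \eqref{pres} now take values in $\langle z^2\rangle$. So these lifts and $z^2$ generate a central extension of $T$ by $\langle z^2\rangle\cong\Z$, and its type is $u_4$. By Lemma \ref{type}, twice its class is $[\gv]$.

The vectors $u_1,u_2,u_3,u_4$ form a basis of $\Z^4$, because
\[ \det\begin{pmatrix}5&4&0&0\\5&0&3&0\\3&1&1&0\\-5&-8&0&1\end{pmatrix}=1. \]
By Lemma \ref{type} every type occurs, and the groups $T_v$ are exactly the central extensions of $T$ by $\Z$. The same lemma shows that $H^2(T;\Z)$ is freely generated by the classes of $u_3$ and $u_4$. The first is $\chi$, by Lemma \ref{euler}. The second is the unique half of $[\gv]$, namely $\gamma$.

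Finally, the linear forms $12n-15p-20q-60r$ and $r$ take the values $0,0,1,0$ and $0,0,0,1$ on $u_1,u_2,u_3,u_4$. They are therefore the coefficients of $\chi$ and $\gamma$. \qed

\section{Odds and ends}

\subsection{The pentagon constant}\label{constant}

Kim \cite{Ki2} later computed the phase constants of the particular operators of \cite{FG} and found them equal to $1$. For those operators $\widehat{T}=T$, in agreement with the case $N=1$ of Theorem \ref{main}. The result of \cite{FS} should therefore be read, as we have stated it, as a theorem about operators satisfying the three flip relations with a given $\lambda$.

Every $\lambda$ of modulus one occurs in Definition \ref{system}. Take ${\mathcal L}_\tau=L^2(S^1)$, let $P_g\phi=\sqrt{(g^{-1})'}\;\phi\circ g^{-1}$, and let $K_f$ be multiplication by $\lambda^{\eps_f}$. The relations hold by the computation of $\eps_\pi$ on elementary loops.

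The class $12\chi$ is also realized by quantum dilogarithm operators. By \cite{Ki1}, the Kashaev quantization gives the extension $T_{3,2,0,0}$, of class $6\chi$. Write $\eta^2$ for the scalar by which $z$ acts, and divide the operator of $\als$ by $\eta$. The relators $(\beta\alpha)^5,\alpha^4,\beta^3$ then take the values $\eta,1,1$, and the commutators remain trivial. So the rescaled operators define the extension $T_{1,0,0,0}$, of class $12\chi$.

\subsection{The presentation of $\widehat{T}$}

Suppose that $\lambda$ has infinite order. Applying Proposition \ref{phase} to the relators of \eqref{pres}, with the values of $m$ given by Lemma \ref{euler}, shows that $\widehat{T}=T_{1,0,0,0}$. This is the presentation found in \cite{FS}, where it is also shown to present the relative abelianization of the braided Ptolemy-Thompson group.

Conversely, if one starts from this presentation, Lemmas \ref{type} and \ref{euler} reduce Theorem \ref{main} to the identity
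\[ 12\,u_3=(1,0,0,0)+3u_1+4u_2. \]

\end{document}
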